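# Rigidity of Bowen–Series-like maps beyond entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsedà, Juher, Los and Mañosas proved that all Bowen–Series-like maps of a geometric presentation of a surface group have the same topological entropy. We prove much stronger rigidity, for any cocompact group of isometries of the hyperbolic plane and any equivariantly planar Cayley graph. One homeomorphism linearizes all the maps. Their zeta functions are rational and agree up to cyclotomic factors. Their natural extensions are conjugate outside sets of zero entropy. Each map is orbit equivalent to the group outside a set of Hausdorff dimension zero. We also extend the entropy identity to all non-elementary hyperbolic groups and all finite symmetric generating sets. As an application we prove two conjectures of Abrams, Katok and Ugarcovici.

## 1. Introduction

### 1.1 Setting

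Let $G$ be a non-elementary hyperbolic group with a finite generating set $S=S^{-1}\not\ni1$, Cayley graph $\Gamma$ and word metric $d$. Put $|g|=d(1,g)$, $B_r=\{g:|g|\le r\}$, $\sigma_n=\#\{g:|g|=n\}$ and $\lambda=\lim\sigma_n^{1/n}$. Thus $\log\lambda$ is the volume entropy. By submultiplicativity and a theorem of Coornaert [Co],
$$\lambda^n\le\sigma_n\le C_0\lambda^n .$$
For $a\in S$, the *cylinder* $\mathcal C_a\subset\partial G$ consists of the endpoints of geodesic rays from $1$ with first letter $a$.

A Borel function $s:\partial G\to S$ defines
$$\Phi(\xi)=s(\xi)^{-1}\xi,\qquad g_n(\xi)=s(\xi)\,s(\Phi\xi)\cdots s(\Phi^{n-1}\xi),$$
so that $\Phi^n\xi=g_n(\xi)^{-1}\xi$. Let $X_n$ be the number of *itineraries* $(s(\xi),\dots,s(\Phi^{n-1}\xi))$ of length $n$.

Call $(G,S)$ **planar** if $G$ is a discrete cocompact group of isometries of $\mathbb H^2$ and $\Gamma$ embeds $G$-equivariantly in $\mathbb H^2$. Torsion and orientation-reversing elements are allowed. Then $\partial G$ is the unit circle $\mathbb S$. Geometric presentations of hyperbolic surface groups give planar pairs. So do the side pairings of any compact convex fundamental polygon.

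For a planar pair, call $\Phi$ a **boundary map** if there is a finite set $\Theta$ such that, off $\Theta$, the function $s$ is locally constant and $\xi\in\mathcal C_{s(\xi)}$. The number of cutting points is arbitrary, and so are the values of $s$ on $\Theta$. All the Bowen–Series-like maps of [AJLM] are boundary maps. As in that paper, $h_{\rm top}(\Phi)=\lim\frac1n\log X_n$.

### 1.2 Known results

For geometric presentations, the main theorem of [AJLM] states that every Bowen–Series-like map has entropy $\log\lambda$, and that $1/\lambda$ is the smallest root in $(0,1)$ of a computable integer polynomial. It also gives, for each map separately, a conjugacy to a map of slope $\pm\lambda$. The proof rests on the estimate $\sigma_n\le X_n\le n\sigma_n$. Los [Lo] had treated one Markov member of each family. Abrams, Katok and Ugarcovici [AKU1] had proved entropy rigidity, with a common conjugacy, for the $(8\mathfrak g-4)$-gon in genus $\mathfrak g$.

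Orbit equivalence was established for Markov maps in [BS, Lo], and under an eventual coincidence condition in [LV]. For general parameters it is left open in [AJLM]. Almost everywhere orbit equivalence for a different, Markov, class of maps is proved in [LMM].

For the $(8\mathfrak g-4)$-gon, a rectangular attractor and a formula for the entropy of the smooth invariant measure are known for extremal and short-cycle parameters [AF, KU, Ab, AKU2]. The existence of the measure and of the attractor for all parameters are Conjectures 1 and 2 of [AKU2]. The second is a case of Zagier's reduction theory conjecture. Groups with cusps are treated in [AKU3].

### 1.3 New results

Let $\hat\Phi$ be the natural extension of $\Phi$, that is, the shift on full orbits $(\xi_n)_{n\in\mathbb Z}$. Let $\zeta_\Phi(t)=\exp\sum_{n\ge1}\#\mathrm{Fix}(\Phi^n)\,t^n/n$. Invariant measures are Borel probability measures.

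**Theorem 1.** *Let $(G,S)$ be planar, and let $\Phi,\Phi'$ be any boundary maps.*

**(a)** *One homeomorphism $\psi:\mathbb S\to\mathbb R/\mathbb Z$, depending only on $(G,S)$, conjugates every boundary map to a map of slope $\pm\lambda$. It conjugates all of $G$ to piecewise affine homeomorphisms with slopes in $\pm\lambda^{\mathbb Z}$. Moreover $C^{-1}\lambda^n\le X_n\le C|\Theta|\lambda^n$ with $C=C(G,S)$.*

**(b)** *There is a $0$–$1$ matrix $\mathsf A$ of spectral radius $\lambda$, depending only on $(G,S)$, such that $\zeta_\Phi(t)\det(I-t\mathsf A)$ is a finite product of factors $(1-t^p)^{\pm1}$. Thus $\zeta_\Phi$ is rational even when $\Phi$ is not Markov, and $\#\mathrm{Fix}(\Phi^n)-\operatorname{tr}\mathsf A^n$ is periodic in $n$.*

**(c)** *The maps $\hat\Phi$ and $\hat\Phi'$ are Borel conjugate on invariant sets that have full measure for every ergodic invariant measure of positive entropy.*

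**(d)** *For all $\xi$ outside a $G$-invariant set of Hausdorff dimension zero,*
$$G\xi=\{\xi':\Phi^m\xi'=\Phi^n\xi\text{ for some }m,n\ge0\}.$$

**(e)** *$\Phi$ has exactly one measure of maximal entropy, and exactly one invariant measure absolutely continuous with respect to Lebesgue measure. The conjugacy in (c) matches these with the corresponding measures of $\Phi'$. In particular, the entropy of the absolutely continuous measure does not depend on $\Phi$.*

The entropy identity needs neither planarity nor a circle. For general $(G,S)$, call $\Phi$ **geodesic** if, for all but countably many $\xi$, the sequence $(g_n(\xi))_{n\geq 0}$ is a geodesic ray converging to $\xi$. Let $\nu$ be the Patterson–Sullivan measure of $d$, recalled in §2.

**Theorem 2.** *Let $G$ be any non-elementary hyperbolic group and $S$ any finite symmetric generating set.*

**(a)** *Geodesic maps exist.*

**(b)** *If $\Phi$ is geodesic, every invariant measure $\mu$ satisfies $h_\mu(\Phi)\le\log\lambda$, with equality if and only if $\mu\ll\nu$. The number of ergodic measures attaining equality is between $1$ and $C_0$.*

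**(c)** *If moreover $\partial G$ is a circle and $s$ is locally constant off a finite set $\Theta$, then $C^{-1}\lambda^n\le X_n\le C|\Theta|\lambda^n$.*

Finally, let $\mathcal F$ be a canonical $(8\mathfrak g-4)$-gon for a closed orientable hyperbolic surface of genus $\mathfrak g$ [AF, AKU2]. Its side $k$ is paired by $T_k$ and extends to a geodesic from $P_k$ to $Q_{k+1}$. These points occur counterclockwise as $P_1,Q_1,P_2,Q_2,\dots$. Given $\theta_k\in[P_k,Q_k]$, put
$$\Phi(\xi)=T_k\xi,\qquad F(\eta,\xi)=(T_k\eta,T_k\xi)\qquad(\xi\in[\theta_k,\theta_{k+1}),\ \eta\ne\xi).$$

**Theorem 3.** *The following hold for every choice of the $\theta_k$.*

**(a)** *There is a finite union of rectangles $\Omega$, bounded by two non-decreasing step functions, which $F$ maps onto itself, bijectively apart from the sides of the rectangles. Every $F$-orbit accumulates only on $\overline\Omega$. It enters $\Omega$ in finite time unless $\xi$ lies in one of finitely many $G$-orbits.*

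**(b)** *$\Phi$ has a unique invariant measure equivalent to Lebesgue measure. Its entropy is $\pi^2(4\mathfrak g-4)/\mathrm{Perimeter}(\mathcal F)$.*

The method is to attach to each $\xi$ the spanning forest of $\Gamma$ with edges $x\to xs(x^{-1}\xi)$. The non-planarity of $K_{3,3}$ then forces most pairs of boundary points to be joined by exactly one path of the forest.

## 2. General hyperbolic groups

### 2.1 Horofunctions and the measure $\nu$

This material is standard; see [Co, CP].

A *horofunction centred at* $\xi\in\partial G$ is a pointwise limit $b=\lim\,(d(\cdot,z_n)-|z_n|)$ on $G$, where $z_n\to\xi$. It is integer valued and $1$-Lipschitz, and $b(1)=0$. The function $b(g\,\cdot)-b(g)$ is a horofunction centred at $g^{-1}\xi$.

A path is *$b$-descending* if $b$ drops by $1$ along each edge. Every vertex starts an infinite descending path. Such a path is geodesic. It converges to $\xi$, because each of its initial segments begins a geodesic to $z_n$ for large $n$. So the centre $\pi(b)$ is a well-defined continuous function on the compact space of horofunctions.

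By thinness of triangles there is an integer $R$ with the following properties.

- Of two geodesic rays with the same endpoint, each eventually lies within distance $R$ of the other.
- Two bi-infinite geodesics with the same endpoints lie within distance $R$ of each other.
- Let $(r_k)$ be a geodesic ray to $\xi$ and let $x\in G$. For all large $k$ and any $z_n\to\xi$, the geodesics $[x,z_n]$ eventually meet $r_kB_R$.

By the last property, for all large $k$, every $b$ centred at $\xi$ satisfies
$$b(x)=\min_{y\in r_kB_R}\big(d(x,y)+b(y)\big).\tag{1}$$
So the difference of two distinct horofunctions centred at $\xi$ is non-constant on $r_kB_R$ for large $k$. Hence $\pi^{-1}(\xi)$ has at most $(2R+1)^{|B_R|}$ elements. Applying (1) to $x$ and to $1$ also gives
$$\big|\,b(x)-(d(x,r_k)-|r_k|)\,\big|\le2R\quad\text{for large }k.\tag{2}$$

For $t>\lambda$, let $\nu_t$ be the probability measure on $G$ proportional to $\sum_z t^{-|z|}\delta_z$. The normalizing sum diverges as $t\downarrow\lambda$. So along some sequence $t\downarrow\lambda$, the measures $\nu_t$ converge in the horofunction compactification to a measure $\tilde\nu$ on horofunctions. They converge in $G\cup\partial G$ to $\nu=\pi_*\tilde\nu$. The density of $g_*\nu_t$ with respect to $\nu_t$ is $t^{|z|-d(g,z)}$, so
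$$\nu(g^{-1}A)=\int_{\pi^{-1}A}\lambda^{-b(g)}\,d\tilde\nu(b).\tag{3}$$
Suppose every point of $A$ is the endpoint of a geodesic ray from $1$ through $g$. Then (2) and (3) give, with $C_1=\lambda^{2R}$,
$$\nu(A)\le C_1\lambda^{-|g|}\,\nu(g^{-1}A)\le C_1\lambda^{-|g|}.\tag{4}$$
Thus $\nu$ has no atoms. It is quasi-invariant, so it has full support by minimality. It is ergodic for $G$ by [Co].

### 2.2 Proof of Theorem 2

**(a)** Let $\bar b_\xi$ be the average of the finitely many horofunctions centred at $\xi$. Put
$$u_\xi=\min_{b\in\pi^{-1}(\xi)}\Big(b-\sup_G\,(b-\bar b_\xi)\Big).$$
The suprema are finite by (2), and $u_\xi$ is Borel in $\xi$ by the Lusin–Novikov theorem. The function $u_\xi$ is $1$-Lipschitz and drops by $1$ along some edge at each vertex. Also $u_{g^{-1}\xi}-u_\xi(g\,\cdot)$ is constant.

Order $S$, and let $s(\xi)$ be the first $a$ with $u_\xi(a)=u_\xi(1)-1$. Then $u_\xi(g_n(\xi))=u_\xi(1)-n$. If $b$ attains the minimum at $g_n(\xi)$, the path $g_0(\xi),\dots,g_n(\xi)$ is therefore $b$-descending. Some $b$ does so for infinitely many $n$. Hence the whole path is a geodesic ray to $\xi$.

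**(b)** Let $\mathcal P_n$ be the partition by itineraries of length $n$. By (4), its atoms have $\nu$-measure at most $C_1\lambda^{-n}$.

*Upper bound.* The atomic part of an invariant measure is invariant and carried by periodic orbits, so it has zero entropy. We may therefore assume that $\mu$ has no atoms. Then $\mathcal P_1$ is a one-sided generator, since the itinerary determines the point. Also $\xi=g_n(\xi)\,\Phi^n\xi$ is a function of the pair $(g_n(\xi),\Phi^n\xi)$. With $\mathcal B$ the Borel $\sigma$-algebra, this gives
$$n\,h_\mu(\Phi)=H_\mu(\mathcal P_n\mid\Phi^{-n}\mathcal B)\le H_\mu(g_n)\le\log\sigma_n.\tag{5}$$

*Equality implies $\mu\ll\nu$.* Let $p_n$ be the law of $g_n$ under $\mu$, and let $q_n$ be the uniform measure on the sphere of radius $n$. If $h_\mu=\log\lambda$, then (5) bounds the relative entropy:
$$D(p_n\|q_n)=\log\sigma_n-H_\mu(g_n)\le\log C_0.$$
Write $\nu_t=\sum w_n(t)q_n$ and put $\mu_t=\sum w_n(t)p_n$. Then $D(\mu_t\|\nu_t)\le\log C_0$.

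We have $p_n\to\mu$ weakly on $G\cup\partial G$, and each $w_n(t)\to0$ as $t\downarrow\lambda$. So $\mu_t\to\mu$. Relative entropy is jointly lower semicontinuous, hence $D(\mu\|\nu)\le\log C_0$.

It follows that $\mu\ll\nu$, and that every set of full $\mu$-measure has $\nu$-measure at least $1/C_0$. Distinct ergodic measures are mutually singular, so at most $C_0$ of them attain equality.

*$\mu\ll\nu$ implies equality.* By martingale convergence, $\mu(\mathcal P_n(\xi))/\nu(\mathcal P_n(\xi))$ is bounded in $n$ for almost every $\xi$. So $\liminf-\frac1n\log\mu(\mathcal P_n(\xi))\ge\log\lambda$ for $\mu$-almost every $\xi$. Fatou's lemma gives $h_\mu\ge\log\lambda$.

*Existence.* By (4),
$$\nu(\Phi^{-n}A)=\sum_{|g|=n}\nu(\{g_n=g\}\cap gA)\le C_0C_1\,\nu(A).$$
So the Cesàro averages of $\Phi^n_*\nu$ have uniformly bounded densities. A weak-$*$ limit in $L^\infty(\nu)$ is an invariant measure $\mu\ll\nu$. It has entropy $\log\lambda$, and so do almost all its ergodic components.

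**(c)** The bound on the atoms of $\mathcal P_n$ gives $X_n\ge\lambda^n/C_1$. In particular $\Theta\neq\emptyset$. The itinerary of length $n$ is constant on each component of $\partial G\setminus B_{n-1}\Theta$. Hence $X_n\le2|\Theta||B_{n-1}|\le C|\Theta|\lambda^n$. ∎

## 3. Planarity and the common conjugacy

From now on $(G,S)$ is planar and $\Gamma$ is drawn in the disc. The embedding is a quasi-isometry, so geodesic rays of $\Gamma$ converge to their endpoints in the closed disc. For the same reason, the endpoints of the geodesic rays from $1$ through $g$ form a set of Euclidean diameter at most $Ce^{-c|g|}$, for some $c>0$.

**Lemma 4.** *Let $A,A'$ be disjoint connected subgraphs of $\Gamma$. At most two points of $\mathbb S$ are endpoints both of a geodesic ray in $A$ and of a geodesic ray in $A'$.*

*Proof.* Suppose $\xi_1,\xi_2,\xi_3$ are three such points. The three rays in $A$ have disjoint tails. Extend these tails to a spanning tree of $A$. This tree contains a vertex joined to $\xi_1,\xi_2,\xi_3$ by three otherwise disjoint paths. The same holds in $A'$. Join a point outside the disc to the three $\xi_i$ as well. This embeds $K_{3,3}$ in the sphere, which is impossible. ∎

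Let $E$ be the set of $\xi\in\mathbb S$ such that two horofunctions centred at $\xi$ differ at some generator.

**Lemma 5.** *The set $E$ is finite. For $a\in S$, the common value $b(a)$ of the horofunctions centred at $\xi\notin E$ is locally constant in $\xi$. It equals $-1$ exactly when $\xi\in\mathcal C_a$. If $(r_k)$ is a geodesic ray to a point $\xi\in E$, then the set $\{r_k^{-1}\xi:k\ge0\}$ is finite.*

*Proof.* For adjacent vertices $x,y$, let $A=\{z:d(z,x)<d(z,y)\}$ and $A'=G\setminus A$. The set $A$ contains all geodesics from $x$ to its points, and $A'$ contains all geodesics from $y$ to its points. So both span connected subgraphs.

If a horofunction centred at $\xi$ has $b(x)<b(y)$, then a limit of geodesics $[x,z_n]$ is a ray in $A$ ending at $\xi$. If one has $b(x)\ge b(y)$, there is likewise a ray in $A'$ ending at $\xi$. By Lemma 4, both happen for at most two points $\xi$. Take $(x,y)=(1,a)$ and $(a,1)$. Since $b(a)\in\{-1,0,1\}$, we get $|E|\le4|S|$.

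The three compact sets $\pi\{b:b(a)=i\}$ cover $\mathbb S$ and are disjoint off $E$. This gives local constancy. The set with $i=-1$ is $\mathcal C_a$.

Let $b\ne b'$ be centred at $\xi$. By (1), for large $k$ the difference $b-b'$ changes along some edge of $r_kB_R$. An endpoint $x$ of that edge satisfies $x^{-1}\xi\in E$. Thus $r_k^{-1}\xi\in B_RE$. ∎

In particular boundary maps exist, with $\Theta=E$. We now always enlarge $\Theta$ to contain $E$, and we put $\Lambda=G\Theta$. When two maps are compared, we use a common $\Theta$.

Each $\xi\notin\Lambda$ is the centre of a unique horofunction $b_\xi$, and
$$b_{g^{-1}\xi}(x)=b_\xi(gx)-b_\xi(g),\qquad b_\xi(s(\xi))=-1.\tag{6}$$
So $(g_n(\xi))$ is $b_\xi$-descending, and **every boundary map is geodesic**. By (6) and Lemma 5, $\xi\mapsto b_\xi(g)$ is a step function with finitely many steps.

**Proof of Theorem 1(a).** Fix $\xi_0$ and put $\psi(\xi)=\nu([\xi_0,\xi])$. This is a homeomorphism, since $\nu$ is non-atomic and has full support. By (3), $\psi g^{-1}\psi^{-1}$ is piecewise affine, with slope $\pm\lambda^{-b_\xi(g)}$ at $\psi(\xi)$. For $g=s(\xi)$ this slope is $\pm\lambda$. The bounds on $X_n$ are Theorem 2(c). ∎

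## 4. Lines and natural extensions

Let $K$ be the circle with each $\xi\in\Lambda$ replaced by two points $\xi^-,\xi^+$, where $\xi^+$ is on the counterclockwise side. Write $\bar\xi\in\mathbb S$ for the projection of $\xi\in K$. The space $K$ is compact and metrizable, and $G$ acts on it.

The functions $s$ and $\xi\mapsto b_\xi(g)$ extend from $\mathbb S\setminus\Lambda$ to locally constant functions on $K$. Formula (6) persists, and $b_\xi$ is a horofunction centred at $\bar\xi$. We obtain a continuous map $\Phi:K\to K$ with the same non-atomic invariant measures as the circle map.

For $\xi\in K$, define $f_\xi:G\to G$ by $f_\xi(x)=x\,s(x^{-1}\xi)$. Then
$$f_{g\xi}(gx)=gf_\xi(x),\qquad b_\xi(f_\xi x)=b_\xi(x)-1,\qquad f_\xi^n(x)=x\,g_n(x^{-1}\xi).$$
An *$f_\xi$-path* is a sequence with $x_{n+1}=f_\xi(x_n)$. It is a geodesic. A **$\xi$-line from $\eta$** is an $f_\xi$-path $(x_n)_{n\in\mathbb Z}$ with $x_{-n}\to\eta\in\mathbb S$, indexed so that $b_\xi(x_n)=-n$.

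Let $D_\xi(x)=\bigcup_{n\ge0}f_\xi^{-n}(x)$. Let $L_\xi(x)$ be the set of $\eta$ such that some $\xi$-line from $\eta$ passes through $x$. For distinct $x,y$ on the same level of $b_\xi$, the connected sets $D_\xi(x)$ and $D_\xi(y)$ are disjoint. So Lemma 4 gives
$$|L_\xi(x)\cap L_\xi(y)|\le2\qquad\text{if }x\ne y\text{ and }b_\xi(x)=b_\xi(y).\tag{7}$$

**Lemma 6.** *Fix $\xi\in K$. For each $\eta\ne\bar\xi$, the set of $\xi$-lines from $\eta$ is finite and non-empty. Any two of them satisfy $d(x_n,y_n)\le2R$ for all $n$. For all but countably many $\eta$ there is exactly one.*

*Proof.* Let $z_k\to\eta$. The $f_\xi$-paths starting at $z_k$ are geodesic rays to $\bar\xi\ne\eta$, so they all meet a fixed finite ball. A subsequence converges to a line from $\eta$.

Given two such lines and $n$, there is $m$ with $d(x_n,y_m)\le R$. Comparing values of $b_\xi$ gives $|n-m|\le R$, so $d(x_n,y_n)\le2R$. Lines that agree at one index agree at all later ones. So distinct lines differ at all sufficiently negative indices, and there are at most $|B_{2R}|$ of them.

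The last assertion follows from (7), since $G$ is countable. ∎

Full orbits $(\xi_n)$ in $K$ correspond bijectively to pairs $(\xi,x)$, where $x$ is a $\xi$-line with $x_0=1$. The correspondence is $\xi_n=x_n^{-1}\xi$ and $x_n^{-1}x_{n+1}=s(\xi_n)$. In these terms
$$\hat\Phi(\xi,x)=\big(x_1^{-1}\xi,\ (x_1^{-1}x_{n+1})_n\big).$$

**Lemma 7.** *Let $\mu$ be an ergodic invariant measure of positive entropy, and let $\hat\mu$ be its natural extension. A Borel set containing only countably many full orbits with any given $\xi_0$ is $\hat\mu$-null.*

*Proof.* Let $I$ be the conditional information of $\mathcal P_1$ given $\Phi^{-1}\mathcal B$. Then $\int I\,d\mu=h_\mu>0$. Given $\xi_0$, the conditional probability of $(\xi_{-n},\dots,\xi_{-1})$ is $\exp\big(-\sum_{k=1}^nI(\xi_{-k})\big)$. By the ergodic theorem this tends to $0$ almost surely. So the conditional measures of $\hat\mu$ given $\xi_0$ have no atoms. ∎

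**Proof of Theorem 1(c).** Let $U$ be the set of pairs $(\eta,\xi)$, with $\xi\notin\Lambda$ and $\eta\ne\xi$, for which the $\xi$-line from $\eta$ is unique both for $\Phi$ and for $\Phi'$. This set is Borel and $G$-invariant. Let $Z$ be the set of full $\Phi$-orbits $(\xi,x)$ whose pair of endpoints lies in $U$. Define $Z'$ likewise for $\Phi'$. By Lemmas 6 and 7, these invariant sets have full measure for all ergodic measures of positive entropy.

For $(\xi,x)\in Z$, let $x'$ be the $\Phi'$-line with the same endpoints. Define
$$H(\xi,x)=\big(a^{-1}\xi,\ a^{-1}x'\big),\qquad a=x'_0 .$$
Since $b_\xi(a)=0$, formula (6) shows that $H(\xi,x)\in Z'$. The map $H$ is Borel, and exchanging the roles of $\Phi$ and $\Phi'$ gives its inverse.

Since $b_\xi(x_1)=-1$, the $\Phi'$-line associated with $\hat\Phi(\xi,x)$ is $(x_1^{-1}x'_{n+1})_n$. Hence
$$H\hat\Phi(\xi,x)=\big((x_1')^{-1}\xi,\ ((x'_1)^{-1}x'_{n+1})_n\big)=\hat\Phi'H(\xi,x).\qquad∎$$

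## 5. Orbit equivalence and invariant measures

Let $\mathcal T_\xi$ be the spanning forest of $\Gamma$ with edges $x\to f_\xi(x)$. Two vertices lie in the same component exactly when their forward paths merge. Let $N\subset K$ be the $G$-invariant set of $\xi$ for which $\mathcal T_\xi$ is disconnected.

**Proof of Theorem 1(d).** Let $\xi\in\mathbb S\setminus\Lambda$ with $\xi\notin N$, and let $x\in G$. The paths from $1$ and $x$ merge, so $g_n(\xi)=x\,g_m(x^{-1}\xi)$ for some $m,n$. Thus $\Phi^n\xi=\Phi^m(x^{-1}\xi)$. This gives one inclusion in (d), and the other is trivial. It remains to show that the projection $\bar N$ has dimension zero.

Consider the compact set
$$M=\{(\xi,a)\in K\times B_{2R}:\ b_\xi(a)=0,\ \ 0<d(f^n_\xi1,f^n_\xi a)\le2R\ \text{ for all }n\ge0\}$$
and its continuous self-map $\Psi(\xi,a)=(\Phi\xi,\ s(\xi)^{-1}f_\xi(a))$. Let $M_0$ be the projection of $M$ to $K$. As in Lemma 6, two forward $f_\xi$-paths are eventually within $2R$ of each other at equal levels. Hence $N=GM_0$.

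We claim that $\Phi|_{M_0}$ has zero topological entropy. Otherwise the variational principle gives an ergodic measure $\mu$ of positive entropy on $M_0$. Lift it to a $\Psi$-invariant measure on $M$. The natural extension of the lift projects onto $\hat\mu$.

A full $\Psi$-orbit $(\xi_n,a_n)$ yields two distinct $\xi_0$-lines, $(x_n)$ and $(x_na_n)$. They stay at bounded distance, so they come from the same $\eta$. Thus $\hat\mu$ is carried by orbits whose line is not unique. This contradicts Lemmas 6 and 7, and proves the claim.

So the points of $M_0$ have only $e^{o(n)}$ itineraries of length $n$. Each itinerary defines a set of diameter at most $Ce^{-cn}$ and $\nu$-measure at most $C_1\lambda^{-n}$. Hence $\bar M_0$ has dimension zero and is $\nu$-null. The same then holds for $\bar N\cup\Lambda$. ∎

**Proof of Theorem 1(e).** *Uniqueness.* Let $\omega$ be either $\nu$ or Lebesgue measure. In both cases $\omega$ is ergodic for $G$ and vanishes on $\bar N\cup\Lambda$.

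For continuous $\varphi$, the function $\limsup\frac1n\sum_{k<n}\varphi\circ\Phi^k$ is $G$-invariant off $\bar N\cup\Lambda$, by (d). So it equals a constant $c_\varphi$ $\omega$-almost everywhere. Every invariant $\mu\ll\omega$ therefore has $\int\varphi\,d\mu=c_\varphi$, and there is at most one such $\mu$.

With Theorem 2(b), this gives existence and uniqueness of the measure of maximal entropy. The conjugacy $H$ preserves entropy, so it matches the maximal measures of $\Phi$ and $\Phi'$.

*The absolutely continuous measure.* Let $m=|d\eta||d\xi|/|\eta-\xi|^2$ be the $G$-invariant Liouville measure. Put
$$\Omega=\{(\eta,\xi):\eta\in L_\xi(1)\},\qquad F(\eta,\xi)=(s(\xi)^{-1}\eta,\ s(\xi)^{-1}\xi).$$
A pair in $\Omega$ is joined by a geodesic through $1$. So $\Omega$ stays away from the diagonal, and $m(\Omega)<\infty$. The $G$-translates of $\Omega$ cover all pairs of distinct points, so $m(\Omega)>0$. By Lemma 6 and Fubini's theorem, $U$ has full $m$-measure.

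Taking endpoints identifies $Z$ with $\Omega\cap U$, and $\hat\Phi$ with $F$. So $F$ is a bijection of $\Omega\cap U$ given piecewise by elements of $G$, and it preserves $m$. The projection of $m|_\Omega/m(\Omega)$ to the $\xi$-coordinate is the required invariant measure.

Finally, $H$ is also a bijection given piecewise by elements of $G$. So it carries $m|_\Omega$ to $m|_{\Omega'}$, where $\Omega'$ is the corresponding set for $\Phi'$. ∎

## 6. Periodic orbits: proof of Theorem 1(b)

Call $\xi\in\mathbb S$ *axial* if its stabilizer $G_\xi$ is infinite. It is then an endpoint of a unique axis of $G$. Write $\xi^*$ for the other endpoint. The group $G_\xi$ is infinite cyclic unless the axis is the mirror of a reflection in $G$. There are finitely many $G$-orbits of mirrors.

**Step 1. All but finitely many periodic orbits consist of axial points, and each $G$-orbit contains finitely many periodic orbits.**

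Only finitely many periodic orbits meet $\Theta$. Let $\xi$ have period $p$, with orbit missing $\Theta$. Its itinerary is that of its lifts to $K$, so it is geodesic. Hence $g_p(\xi)$ has infinite order and fixes $\xi$.

The periodic itinerary gives a bi-infinite geodesic through $1$ from $\xi^*$ to $\xi$. So the axis meets a fixed compact subset of $\mathbb H^2$. Only finitely many translates of a given axis do so.

**Step 2. All but finitely many axial $G$-orbits contain exactly one periodic orbit, whose least period does not depend on $\Phi$.**

After discarding finitely many $G$-orbits, we may assume that $\xi,\xi^*\notin\Lambda$ and that $G_\xi=\langle\gamma\rangle$, with $\xi$ attracting for $\gamma$. If $x^{-1}\xi$ is periodic, then $x$ lies on a $\xi$-line from $\xi^*$, as in Step 1. By (6), $\gamma$ permutes the finitely many $\xi$-lines from $\xi^*$, shifting indices by $p=-b_\xi(\gamma)$. The number $p$ is positive because $\xi$ is attracting, and it does not depend on $\Phi$.

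Suppose there is only one such line $(x_n)$. Then $\gamma x_n=x_{n+p}$, and the periodic points in $G\xi$ are exactly the points $x_n^{-1}\xi$. Since $G_\xi=\langle\gamma\rangle$, they form one orbit of least period $p$.

Now suppose there are two distinct lines $(x_n)$ and $(y_n)$. We show that this happens for only finitely many $G$-orbits. Some positive power $\delta$ of $\gamma$ satisfies $\delta x_n=x_{n+q}$ and $\delta y_n=y_{n+q}$, with $q>0$. It follows that $x_n\ne y_n$ for all $n$. The set
$$W=\bigcup_{n<0}(x_n\Theta\cup y_n\Theta)\subset\Lambda$$
is a finite union of backward $\delta$-orbits, so it accumulates only at $\xi^*$.

Let $J$ be the component of $\mathbb S\setminus(W\cup\{\xi^*\})$ containing $\xi$. It has an endpoint in $W$. Exchanging the lines if necessary, write this endpoint as $x_j\theta$ with $j<0$ and $\theta\in\Theta$. Let $\chi\in K$ be its lift on the side of $J$.

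For $n<0$, the arcs $x_n^{-1}J$ and $y_n^{-1}J$ miss $\Theta$. So $(x_n)_{n\le0}$ and $(y_n)_{n\le0}$ are also $f_\chi$-paths. In particular $b_\chi(x_n)-b_\chi(y_n)$ does not depend on $n\le0$. Taking $n=-kq$ and using (6), we see that this constant equals
$$b_{\delta^k\chi}(x_0)-b_{\delta^k\chi}(y_0).$$
As $k\to\infty$ we have $\delta^k\chi\to\xi$. So the constant is $b_\xi(x_0)-b_\xi(y_0)=0$.

Put $\theta'=x_j^{-1}\chi$, which is a lift of $\theta$, and put $a=x_j^{-1}y_j\in B_{2R}\setminus\{1\}$. Then $b_{\theta'}(a)=0$ and
$$x_j^{-1}\xi^*\in L_{\theta'}(1)\cap L_{\theta'}(a).$$
By (7), there are at most $4|\Theta||B_{2R}|$ possibilities for $x_j^{-1}\xi^*$. Since $\xi^*$ determines $\xi$, this proves Step 2.

The zeta function is the product of $(1-t^p)^{-1}$ over periodic orbits, where $p$ is the least period. By Steps 1 and 2, the quotient $\zeta_\Phi/\zeta_{\Phi'}$ is a finite product of factors $(1-t^p)^{\pm1}$. So it suffices to prove (b) for one map.

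**Step 3. A Markov map.**

Take a boundary map with $\Theta=E$. By Lemma 5, the union $Y$ of the one-sided forward orbits of the points of $E$ is finite. The map $\Phi$ sends each component $J_i$ of $\mathbb S\setminus Y$ homeomorphically onto an arc with endpoints in $Y$. Put $\mathsf A_{ij}=1$ if $\Phi J_i\supset J_j$, and $\mathsf A_{ij}=0$ otherwise.

Admissible words $i_0\dots i_n$ correspond to the non-empty arcs $\bigcap_{k\le n}\Phi^{-k}J_{i_k}$. These arcs are disjoint and cover $\mathbb S$ up to a finite set. They have endpoints in $B_nY$ and $\nu$-measure at most $C_1\lambda^{-n}$. So their number is comparable to $\lambda^n$, and $\mathsf A$ has spectral radius $\lambda$.

The arcs shrink to points, so each infinite admissible sequence codes a point. Each point of $Y$ has at most two codes. Apart from the finitely many orbits involving $Y$, the coding is therefore a period-preserving bijection on periodic orbits. The subshift defined by $\mathsf A$ has zeta function $1/\det(I-t\mathsf A)$, and (b) follows. ∎

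## 7. The attractor

We regard $\Omega$ and $F$ as defined on $\{(\eta,\xi)\in\mathbb S\times K:\eta\ne\bar\xi\}$.

**Proposition 8.** *Let $\Phi$ be any boundary map.*

**(i)** *Each $L_\xi(1)$ is a closed arc, possibly degenerate or empty, and $F(\Omega)=\Omega$. The $F$-orbit of any $(\eta,\xi)$ accumulates only on $\Omega$, and it enters $\Omega$ if $\xi\notin N$.*

**(ii)** *If every point of $\Theta\cap\bar N$ is axial, then $\Omega$ is a finite union of rectangles, and $F$ is injective on $\Omega$ apart from their sides.*

*Proof.* (i) The set $L_\xi(1)$ is closed by compactness. Let $\eta$ lie between two of its points in $\mathbb S\setminus\{\bar\xi\}$. The two corresponding backward paths from $1$ separate $\eta$ from $\bar\xi$. A line from $\eta$ must meet one of them, and then it passes through $1$. So $L_\xi(1)$ is an arc.

We have $F(\Omega)=\Omega$ because $F|_\Omega$ is a factor of $\hat\Phi$. Next, $F^n(\eta,\xi)\in\Omega$ exactly when $g_n=g_n(\xi)$ lies on a $\xi$-line from $\eta$. This holds for large $n$ if $\mathcal T_\xi$ is connected.

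Finally, suppose $F^n(\eta,\xi)\to(\eta',\xi')$ along a subsequence. The Gromov product $(g_n^{-1}\eta\,|\,g_n^{-1})_1=(\eta\,|\,1)_{g_n}$ tends to infinity, so $g_n^{-1}\to\eta'$ along that subsequence. The paths $(g_n^{-1}g_{n+j})_{j\ge-n}$ therefore subconverge to a $\xi'$-line from $\eta'$ through $1$.

(ii) We claim that $D_{\xi^-}(1)=D_{\xi^+}(1)$ for all but finitely many $\xi\in\Lambda$. Suppose for instance that $x\in D_{\xi^-}(1)\setminus D_{\xi^+}(1)$. Let $v$ be the last vertex outside $D_{\xi^+}(1)$ on the $f_{\xi^-}$-path from $x$ to $1$. Then $f_{\xi^-}(v)\ne f_{\xi^+}(v)$, so $\theta=v^{-1}\xi\in\Theta$. With $n=|v|$, exactly one of $g_n(\theta^\pm)$ equals $v^{-1}$. Thus
$$\xi=g_n(\theta^\pm)^{-1}\theta,\qquad g_n(\theta^+)\ne g_n(\theta^-).\tag{8}$$
It is enough to show that each $\theta$ gives finitely many such points.

If $\theta$ is axial, both rays $g_n(\theta^\pm)$ stay near the axis. So they meet finitely many cosets $G_\theta g$, and (8) gives finitely many points.

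If $\theta$ is not axial, only finitely many $x$ have $x^{-1}\theta\in\Theta$. So $f_{\theta^+}$ and $f_{\theta^-}$ differ at finitely many vertices, and a tail of $(g_n(\theta^-))$ is an $f_{\theta^+}$-path. Since $\theta^+\notin N$, this tail merges with $(g_n(\theta^+))$. Both rays are geodesics from $1$, so $g_n(\theta^+)=g_n(\theta^-)$ for large $n$. This proves the claim.

For fixed $x$, the condition $x\in D_\xi(1)$ reads $f_\xi^{|x|}(x)=1$, so it is locally constant on $K$. Hence $D_\xi(1)$ is constant on each arc between consecutive exceptional points. So is its limit set, which is $L_\xi(1)$. Thus $\Omega$ is a finite union of rectangles.

Subdivide these rectangles along $\Theta$, so that their images under $F$ are rectangles. A point $(\eta,\xi)$ with two preimages in $\Omega$ has two lines. For each $\xi$ this happens for only countably many $\eta$. So the image rectangles overlap only along their sides. ∎

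### Proof of Theorem 3

We use the following standard facts [AF, AKU2]. The sides of $\mathcal F$ are numbered counterclockwise modulo $8\mathfrak g-4$, and side $k$ joins the vertices $V_k$ and $V_{k+1}$. The map $T_k$ pairs it with side $\iota(k)$, where $\iota(k)=4\mathfrak g-k$ for odd $k$ and $\iota(k)=2-k$ for even $k$. The angles at $V_k$ and at $T_kV_k=V_{\iota(k)+1}$ add up to $\pi$.

The sides of the tiling form complete geodesics, called *walls*, with two through each vertex. So the dual graph $\Gamma$ has square faces, and $d$ counts separating walls. An oriented edge is $b_\xi$-descending exactly when it crosses its wall towards $\xi$. Hence $\mathcal C_{T_k^{-1}}=[P_k,Q_{k+1}]$, and $\Phi$ is a boundary map. Each tile has either one descending side or two adjacent ones. Following the walls through the ends of side $k$ gives
$$T_kP_k=Q_{\iota(k)+1},\qquad T_kQ_k=Q_{\iota(k)+2},\qquad T_kP_{k+1}=P_{\iota(k)-1}.\tag{9}$$
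The half-open convention in Theorem 3 amounts to identifying $\xi\in\Lambda$ with $\xi^+$.

The wall through side $k$ continues past $V_{k+1}$ as side $\iota(k+1)+1$ of the next tile. This number is $4\mathfrak g-k$ for even $k$ and $2-k$ for odd $k$. So $k\mapsto\iota(k+1)+1$ is an involution. Consequently **each wall is translated by two sides by an element of $G$**.

*The set $\bar N$ lies in finitely many axial orbits.* Let $\xi\in N$. Call a descending edge *bad* if its ends lie in different components of $\mathcal T_\xi$. Every edge is descending in one direction, so a bad edge $e=(v\to y)$ exists.

Put $x=f_\xi(v)\ne y$. The two descending edges at $v$ span a square $\square(e)=vxwy$ with top vertex $v$. In it, $x\to w$ and $y\to w$ are descending, and at least one of them is bad. Choose a bad one as the successor $e'$ of $e$. Call the step *straight* if $e'=(x\to w)$, and a *turn* if $e'=(y\to w)$. In both cases $\square(e')$ is the other square containing $e'$, since its top vertex is not $v$. Iterating gives a sequence of bad edges whose initial vertices form a descending ray to $\bar\xi$.

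We claim that a turn $e\mapsto e'$ is never followed by a straight step $e'\mapsto e''$. Suppose it is. After translating, assume that $v=1$, that $1\to x$ crosses side $k$, and that $\square(e)$ surrounds $V_{k+1}$. (The case of $V_k$ is symmetric.)

The edges $1\to x$, $e'$ and $e''$ cross one wall at three consecutive sides. Let $\gamma\in G$ translate this wall by two sides towards $Q_{k+1}$. It carries $1\to x$ to $e''$, and $\square(e)$ to $\square(e'')$. These squares have top vertices $1$ and $\gamma$, so both $\xi$ and $\gamma^{-1}\xi$ lie in $[P_{k+1}^+,Q_{k+1}^-]$.

Since $f_\xi(1)=x$, we have $\xi\le\theta_{k+1}^-$. Since $e''$ is bad, $f_\xi(\gamma)\ne\gamma x$, and so $\gamma^{-1}\xi\ge\theta^+_{k+1}$. But $\gamma^{-1}$ moves points away from $Q_{k+1}$, so $\gamma^{-1}\xi\le\xi$. This contradiction proves the claim.

Thus the steps are all straight, or eventually all turns. From some point on, $(e',\square(e'))$ is obtained from $(e,\square(e))$ by one of two fixed $G$-equivariant rules. There are finitely many $G$-orbits of such pairs, so the sequence is eventually periodic modulo $G$. Hence $\bar\xi$ is axial and lies in one of finitely many $G$-orbits.

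Proposition 8 now gives all of (a) except the description by step functions.

*The slices are non-degenerate.* By (9), $\Phi$ maps the arcs $(Q_k,P_{k+1})$ onto the arcs $(Q_{j+2},P_{j-1})$. Each point of $\mathbb S$ lies in all but at most four of the latter. So every point of $K$ has at least two preimages, and uncountably many $\xi$-lines pass through $1$. By Lemma 6, the arc $L_\xi(1)$ is non-degenerate.

*The steps are monotone.* Fix $\xi\in\Lambda$, order $\mathbb S\setminus\{\xi\}$ counterclockwise, and write $L_{\xi^\pm}(1)=[\alpha^\pm,\beta^\pm]$. At each vertex, the outgoing edge for $\xi^+$ is either the outgoing edge for $\xi^-$ or the next edge counterclockwise. So an $f_{\xi^+}$-path cannot pass from the left of a $\xi^-$-line to its right.

Suppose $\alpha^+<\eta<\alpha^-$, and take a $\xi^-$-line from $\eta$. It misses $D_{\xi^-}(1)$, which accumulates at $\alpha^-$. So $1$ lies on its right, while $\alpha^+$ lies on its left. The $f_{\xi^+}$-path from $\alpha^+$ to $1$ then gives a contradiction. Hence $\alpha^-\le\alpha^+$, and symmetrically $\beta^-\le\beta^+$. This completes (a).

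*Proof of (b).* The absolutely continuous measure of Theorem 1(e) has density proportional to $\int_{L_\xi(1)}|\eta-\xi|^{-2}|d\eta|$. This is positive everywhere, so the measure is equivalent to Lebesgue measure. For the parameter $\theta_k=P_k$, its entropy is $\pi^2(4\mathfrak g-4)/\mathrm{Perimeter}(\mathcal F)$ by [AKU2, Theorem 2]. By Theorem 1(e), the entropy is the same for all parameters. ∎

**Remark.** The exceptional set in Theorem 1(d) cannot be omitted. If all $\theta_k\in(P_k,Q_k)$, then by (9) the map $\Phi$ preserves each of the disjoint sets $\{P_k\}$ and $\{Q_k\}$. Yet $T_kP_k=Q_{\iota(k)+1}$.

**Related ideas.** Conjugacies given piecewise by group elements go back to Series [Se] and Adler–Flatto [AF] in the Markov case. Piecewise affine actions of surface groups appear in Ghys [Gh]. For geodesic automata, maximal measures were compared with $\nu$ by Calegari and Fujiwara [CF]. For transitive piecewise monotone maps, uniqueness of the maximal measure is due to Hofbauer [Ho]. Step 2 of §6 adapts the principle that periodic orbits of a piecewise contraction attract discontinuities; compare [NP].
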